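\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Large derivatives of zeta by the pigeonhole principle]
{Large values of derivatives of the Riemann zeta function by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the inequality
\[
\max_{T\le t\le 2T}\big|\zeta^{(\ell)}(1+it)\big|\ge \frac{9}{10(\ell+1)}\big(\log_2T-\log_3T-7\big)^{\ell+1}
\]
for large $T$ and $1\le \ell\le\sqrt T$. It contains a theorem of Daodao Yang, who had a smaller constant and the range $\ell\le(\log T)/(\log_2T)$. The proof uses no resonator, no approximation formula for $\zeta$, and no prime numbers.
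\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the theorem below. We write $\log_j$ for the $j$-fold iterated logarithm and $\gamma$ for Euler's constant. The letter $\ell$ always denotes a positive integer, and
\[
M_\ell(T):=\max_{T\le t\le 2T}\big|\zeta^{(\ell)}(1+it)\big|.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $T_0$ such that, whenever $T\ge T_0$ and $\ell\le\sqrt T$,
\[
M_\ell(T)\ge \frac{9}{10(\ell+1)}\big(\log_2T-\log_3T-7\big)^{\ell+1}.
\]
\end{theorem}

\begin{remark}
The main theorem of Yang \cite[Theorem 1]{Y1} asserts that
\begin{equation}\label{eq:Yang}
M_\ell(T)\ge \frac{e^\gamma\,\ell^\ell}{(\ell+1)^{\ell+1}}\big(\log_2T-\log_3T+O(1)\big)^{\ell+1}
\end{equation}
for large $T$, uniformly in $\ell\le(\log T)/(\log_2T)$. Since $(1+1/\ell)^\ell\ge2$ and $e^\gamma=1.781\ldots$, we have
\[
\frac{e^\gamma\,\ell^\ell}{(\ell+1)^{\ell+1}}\le\frac{e^\gamma}{2(\ell+1)}<\frac{9}{10(\ell+1)}.
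\]
So Theorem \ref{thm:main} gives \eqref{eq:Yang} in its whole range, with $-7$ in place of $O(1)$.
\end{remark}

If one allows Dickman's theorem on integers free of large prime factors, the same argument gives better constants. This supplement is not needed for Theorem \ref{thm:main}. Let $\rho$ be the Dickman function and put $Y_\ell:=\int_0^\infty u^\ell\rho(u)\,du$.

\begin{theorem}\label{thm:second}
Let $T\to\infty$.

\textup{(A)} Uniformly in $\ell\le\sqrt T$,
\[
M_\ell(T)\ge\frac1{\ell+1}\big((e^\gamma+o(1))\log_2T\big)^{\ell+1}.
\]

\textup{(B)} For each fixed $\ell$,
\[
M_\ell(T)\ge(Y_\ell+o(1))(\log_2T)^{\ell+1}.
\]
\end{theorem}

For $\zeta$ itself, Bohr and Landau found values of order $\log_2t$ on the $1$-line, and Littlewood obtained the constant $e^\gamma$ (see \cite[Chapter VIII]{T}). In 1972, Levinson \cite{L} reached $e^\gamma\log_2t+O(1)$ by working with a high power of $\zeta$ and a large coefficient of that power, an idea that goes back to Titchmarsh. Ramachandra \cite{R7,R9} showed that $|\zeta(1+it)|$ reaches $e^\gamma(\log_2H-\log_3H)+O(1)$ on every interval of large length $H$. Levinson's bound was later sharpened by Granville and Soundararajan \cite{GS} and by Aistleitner, Mahatab and Munsch \cite{AMM}.

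For the derivatives, Kalmynin \cite{K} used high powers, with coefficients bounded below by divisor functions, to obtain $\Omega$-results in regions extending to the left of the $1$-line. On the line, Yang proved \eqref{eq:Yang} in 2021. Dong and Wei \cite{DW} raised the constant to $e^\gamma/(\ell+1)$. Yang \cite{Y2} then raised it to $Y_\ell$ for $\ell\le(\log_3T)/(\log_4T)$, so part (B) of Theorem \ref{thm:second} is his result, with a new proof. Dong, Q.~Yang, Zhao and Zhou \cite{DYZZ} have recently extended that result to Dedekind zeta functions. The paper \cite{Y1} also has results for $1/2\le\Re s<1$, which we do not consider.

These proofs on the $1$-line follow a common plan. The derivative is replaced by a Dirichlet polynomial, with an error that must be controlled uniformly in $\ell$. Two smoothed moments are then evaluated, as in Soundararajan's resonance method \cite{So}. The resonator is that of Bondarenko and Seip \cite{BS}; its length is controlled by the prime number theorem, and the resulting divisor sum is split into parts and estimated with the help of Mertens' theorem.

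Our proof has none of these steps. It returns to Levinson's approach. For $\Re s>1$ and a positive integer $m$,
\begin{equation}\label{eq:power}
\big((-1)^\ell\zeta^{(\ell)}(s)\big)^m=\sum_{k\ge2}\frac{d_{m,\ell}(k)}{k^s},
\qquad
d_{m,\ell}(k):=\sum_{k_1\cdots k_m=k}\ \prod_{j=1}^m(\log k_j)^\ell .
\end{equation}
Yang proposed this route in the last section of \cite{Y1}. He left open the problem of finding a large value of $d_{m,\ell}(n)/n$, the obstacle being that $d_{m,\ell}$ is not multiplicative. Our observation is that one need not exhibit $n$. Products of many small integers take few distinct values, so one of those values must carry a large coefficient. This leads to the following inequality, from which both theorems follow.

\begin{proposition}\label{prop}
Let $m$ be a positive integer and $A$ a finite nonempty set of integers greater than $1$. Put $A^{(m)}:=\{k_1\cdots k_m: k_1,\dots,k_m\in A\}$. If $T\ge4m(\ell+2)(\max A)^{2m}$, then
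\[
M_\ell(T)+1\ge\big|A^{(m)}\big|^{-1/m}\sum_{k\in A}\frac{(\log k)^\ell}{k}.
\]
\end{proposition}

The two devices in its proof are classical. One is to make the loss in a pigeonhole argument harmless by taking an $m$-th root (the ``tensor power trick''). The other is to isolate a coefficient by repeated averaging, which is familiar from the work of Balasubramanian and Ramachandra (see \cite{Rbook}). About the zeta function we use only \eqref{eq:power} and the continuity of $\zeta^{(\ell)}$ away from $s=1$. Sections \ref{sec:lemma}--\ref{sec:main} contain the entire proof of Theorem \ref{thm:main} and rely on none of the works cited.

\section{A lemma for the Riemann zeta function}\label{sec:lemma}

The lemma is an analogue of Cauchy's inequality for the coefficients of a power series.

\begin{lemma}\label{lem}
If $m,n$ are positive integers and $T\ge4m(\ell+2)n^2$, then
\[
\frac{d_{m,\ell}(n)}{n}\le M_\ell(T)^m+1 .
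\]
\end{lemma}

\begin{proof}
Put $r=m(\ell+2)$, and let $\tau$ be the arithmetic mean of $r$ independent random variables, each uniform on $[T,2T]$. Thus $\tau\in[T,2T]$.

Let $k\ge2$ be an integer different from $n$, and put $\lambda=|\log(n/k)|$. Then $\lambda\ge\log(1+1/n)\ge1/(n+1)$. Hence $\log n\le n-1\le(n^2-1)\lambda$, and so $\log k\le\lambda+\log n\le n^2\lambda$. By independence and the hypothesis $T\ge4rn^2$,
\begin{equation}\label{eq:decay}
\big|\E\,(n/k)^{i\tau}\big|
=\bigg|\frac1T\int_T^{2T}e^{i\lambda t/r}\,dt\bigg|^r
\le\Big(\frac{2r}{T\lambda}\Big)^r\le\frac1{(2\log k)^r}.
\end{equation}

Take $s=\sigma+i\tau$ with $\sigma>1$ in the absolutely convergent series \eqref{eq:power}, multiply by $n^{i\tau}$, and take expectations. Applying \eqref{eq:decay} to the terms with $k\ne n$, we get
\begin{equation}\label{eq:coefficient}
\frac{d_{m,\ell}(n)}{n^\sigma}\le\E\,\big|\zeta^{(\ell)}(\sigma+i\tau)\big|^m+\sum_{k\ge2}\frac{d_{m,\ell}(k)}{k\,(2\log k)^r}.
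\end{equation}
If $k=k_1\cdots k_m$, then $(\log k)^r\ge\prod_j(\log k_j)^{\ell+2}$. The last sum in \eqref{eq:coefficient} is therefore at most
\[
2^{-r}\bigg(\sum_{k\ge2}\frac1{k(\log k)^2}\bigg)^m
\le 8^{-m}\Big(\frac1{2(\log2)^2}+\frac1{\log2}\Big)^m<1 .
\]
Now let $\sigma\to1^+$ in \eqref{eq:coefficient}. Since $\zeta^{(\ell)}$ is uniformly continuous on the rectangle $1\le\Re s\le2$, $T\le\Im s\le2T$, the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{prop}}

\begin{proof}
Every $n\in A^{(m)}$ is at most $(\max A)^m$, so Lemma \ref{lem} applies to it. As all terms in the definition of $d_{m,\ell}$ are nonnegative,
\[
\bigg(\sum_{k\in A}\frac{(\log k)^\ell}{k}\bigg)^m
\le\sum_{n\in A^{(m)}}\frac{d_{m,\ell}(n)}{n}
\le\big|A^{(m)}\big|\,\big(M_\ell(T)+1\big)^m .
\]
Take $m$-th roots.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
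Let $T$ be large, and choose
\[
x=\Big\lfloor\frac{\log T}{500\log_2T}\Big\rfloor,\qquad m=100x,\qquad A=\{2,3,\dots,x\}.
\]
Then $(\max A)^m\le(\log T)^m\le T^{1/5}$. For $\ell\le\sqrt T$ this gives
\begin{equation}\label{eq:admissible}
4m(\ell+2)(\max A)^{2m}\le12\,T^{9/10}\log T\le T,
\end{equation}
so Proposition \ref{prop} applies.

A product is determined by the multiset of its factors. Counting multisets and using $x!\ge(x/e)^x$, we find
\[
\big|A^{(m)}\big|\le\binom{m+x}{x}\le\frac{(101x)^x}{x!}\le(101e)^{m/100}\le1.06^{\,m}.
\]

Next, if $k\ge2$ and $k\le u\le k+1$, then $\log k\ge\log(u/2)\ge0$ and $1/k\ge1/u$. Hence
\[
\sum_{k\in A}\frac{(\log k)^\ell}{k}\ge\int_2^{x+1}\frac{(\log(u/2))^\ell}{u}\,du=\frac{L^{\ell+1}}{\ell+1},
\]
where $L:=\log\frac{x+1}2\ge\log_2T-\log_3T-\log1000$. For large $T$ we have $L\ge25$, and then $L^{\ell+1}/(\ell+1)\ge25$ for every $\ell$. Proposition \ref{prop} now yields
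\[
M_\ell(T)\ge\frac1{1.06}\cdot\frac{L^{\ell+1}}{\ell+1}-1\ge\frac9{10}\cdot\frac{L^{\ell+1}}{\ell+1}.
\]
Since $\log1000<7$, and no condition imposed on the size of $T$ involves $\ell$, the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}

Let $\Psi(v,y)$ count the positive integers up to $v$ with no prime factor greater than $y$. We quote two standard facts \cite[Theorem 1.1 and Lemma 2.6]{HT}:
\begin{equation}\label{eq:Dickman}
\lim_{y\to\infty}\frac{\Psi(y^u,y)}{y^u}=\rho(u)\quad\text{for each fixed }u>0,
\qquad\int_0^\infty\rho(u)\,du=e^\gamma .
\end{equation}
The idea of summing $(\log k)^\ell/k$ over such integers is taken from \cite{Y2}.

\begin{proof}
Fix $U\ge1$ and put
\[
y=\frac{\log T}{(\log_2T)^3},\qquad m=\Big\lfloor\frac{\log T}{5U\log_2T}\Big\rfloor .
\]
Let $A$ be the set of integers in $[2,y^U]$ with no prime factor greater than $y$, and write $S_j=\sum_{k\in A}(\log k)^j/k$ for integers $j\ge0$. Again $(\max A)^m\le T^{1/5}$, so \eqref{eq:admissible} holds. An element of $A^{(m)}$ is determined by the exponents of at most $y$ primes, and each exponent lies between $0$ and $(\log T)/(5\log2)$. Thus $|A^{(m)}|\le(\log T)^y=e^{o(m)}$, and Proposition \ref{prop} gives
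\begin{equation}\label{eq:smooth}
M_\ell(T)+1\ge(1-o(1))\,S_\ell\qquad\text{uniformly in }\ell\le\sqrt T .
\end{equation}

For fixed $j$, partial summation and the bound $\Psi(v,y)\le v$ show that
\[
S_j=(\log y)^{j+1}\int_0^Uu^j\,\frac{\Psi(y^u,y)}{y^u}\,du+O_{j,U}\big((\log y)^j\big).
\]
By \eqref{eq:Dickman}, dominated convergence and $\log y\sim\log_2T$, it follows that
\begin{equation}\label{eq:Sj}
S_j=\bigg(\int_0^Uu^j\rho(u)\,du+o(1)\bigg)(\log_2T)^{j+1}.
\end{equation}
Since $U$ is arbitrary, \eqref{eq:smooth} and \eqref{eq:Sj} with $j=\ell$ prove (B).

For (A), list the elements of $A$ as $k_1<\dots<k_q$, and put $h_0=0$ and $h_i=1/k_1+\dots+1/k_i$. Then $h_i\le\sum_{2\le k\le k_i}1/k\le\log k_i$. So for every $\ell$,
\[
S_\ell\ge\sum_{i=1}^qh_i^\ell\,(h_i-h_{i-1})\ge\int_0^{h_q}h^\ell\,dh=\frac{S_0^{\ell+1}}{\ell+1}.
\]
The right-hand side tends to infinity uniformly in $\ell$. Hence \eqref{eq:smooth} gives
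\[
M_\ell(T)\ge\frac{\big((1-o(1))S_0\big)^{\ell+1}}{\ell+1}\qquad\text{uniformly in }\ell\le\sqrt T.
\]
Insert \eqref{eq:Sj} with $j=0$. By \eqref{eq:Dickman}, $\int_0^U\rho(u)\,du$ tends to $e^\gamma$ as $U\to\infty$, and (A) follows.
\end{proof}

\section{Discussion and an open problem}

\begin{remark}
The proof of Lemma \ref{lem} uses the length of $[T,2T]$, but not its position. Both theorems therefore hold for the maximum over any closed interval of length $T$ in $(0,\infty)$, uniformly in the interval. In this form they are analogues for $\zeta^{(\ell)}$ of Ramachandra's result quoted in the introduction.
\end{remark}

\begin{remark}
For $m=100x$ with an integer $x\ge2$, the count in Section \ref{sec:main} shows that some $n$ with $\log n\le m\log m$ satisfies
\[
\Big(\frac{d_{m,\ell}(n)}{n}\Big)^{1/m}\ge\frac{(\log m-\log200)^{\ell+1}}{1.06\,(\ell+1)} .
\]
This is the size requested in Yang's problem on Levinson's approach. His formulation also prescribes $\log n=m\log m+O(m)$. We obtain only the upper bound for $\log n$, which is all that the application needs.
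\end{remark}

\begin{remark}
When $\ell$ is large, $m=1$ already does better than either theorem. Taking $n=\lceil e^\ell\rceil$ in Lemma \ref{lem} gives $M_\ell(T)\ge\frac12(\ell/e)^\ell-1$ for large $T$ and $\ell\le\frac13\log T$. At $\ell=\lfloor(\log T)/(\log_2T)\rfloor$ this bound is $T^{1-o(1)}$, whereas the right-hand side of \eqref{eq:Yang} is $T^{o(1)}$.
\end{remark}

Yang \cite{Y1} also asked how far the range of $\ell$ in \eqref{eq:Yang} can be extended. Theorem \ref{thm:main} takes it to $\sqrt T$. The hypothesis of Lemma \ref{lem} forces $\ell<T$, so our argument leaves the following part of his question open.

\begin{problem}
Does the inequality of Theorem \ref{thm:main} hold for all $\ell\ge1$ once $T$ exceeds an absolute constant?
\end{problem}

\end{document}
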